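\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}

\title{A Difference Formula for the Entropy Rate\\ of Hidden Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of Pfister's formula for the derivative of the entropy rate of a hidden Markov process. Pairing the forward Blackwell measure of one process with the backward Blackwell measure of another gives the difference of their entropy rates exactly. The derivative follows on dividing by the change in the parameter, and no block entropy is ever differentiated. The same identity removes the assumption that the stationary distribution of the hidden chain has derivative zero. As an application, the high-noise expansion of the entropy rate is recovered.
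\end{abstract}

\section{Introduction}

\subsection{The Hidden Markov Process}

A hidden Markov process (HMP) is the sequence of random symbols emitted by a finite-state Markov chain as it moves from state to state. The output of a finite-state channel with a Markov input has this form, so information rates of such channels can be expressed through entropy rates of HMPs. A survey of the subject is given by Ephraim and Merhav \cite{Ephraim}.

\begin{defn}
Let $\Q$ and $\Y$ be finite sets of states and symbols. An HMP $\{Y_t\}_{t\in\mathbb{Z}}$ with hidden chain $\{Q_t\}_{t\in\mathbb{Z}}$ is specified by the non-negative matrices
\[
[M(y)]_{ij}\triangleq\Pr\left(Y_t=y,\,Q_{t+1}=j\mid Q_t=i\right),\qquad y\in\Y,
\]
whose sum $P$ is stochastic. For a word $w=y_1\cdots y_n$, let $M(w)\triangleq M(y_1)\cdots M(y_n)$. The HMP is \emph{primitive} if there are $k\geq1$ and $c>0$ such that
\begin{equation}
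[M(w)]_{ij}>c\qquad\text{for all }w\in\Y^k\text{ and }i,j\in\Q.\label{eq:prim}
\end{equation}
The chain then has a unique stationary distribution $\pi$, and the process is always taken to be stationary.
\end{defn}

With $c=k\epsilon$, condition (\ref{eq:prim}) is the $\epsilon$-primitivity assumed in \cite{Pfister}.

\subsection{The Entropy Rate}

Blackwell \cite{Blackwell} wrote the entropy rate $H(\Y)\triangleq\lim_{n\to\infty}\frac1nH(Y_1^n)$ as an integral over the law $\mu$ of the forward state estimate. This law changes with the model in a complicated way, which makes the integral hard to differentiate. Han and Marcus \cite{HanAnalytic} proved analyticity under positivity assumptions by extending the forward recursion to complex parameters. They also obtained derivative formulas for special families \cite{HanDeriv}, extending work of Zuk, Kanter, and Domany \cite{Zuk}. Derivatives of information rates with respect to the input process appear in the work of Vontobel et al.\ \cite{Vontobel}.

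The closest work is that of Pfister \cite{Pfister}, who also used the law $\nu$ of a suitably normalized backward estimate. His main result \cite[Theorem 3.2]{Pfister} concerns a family $M_\theta$ of primitive HMPs, indexed by a compact set $D\subset\mathbb{R}$, for which $\frac{\dd}{\dd\theta}\pi=\mathbf{0}$. It states that
\begin{equation}
\frac{\dd}{\dd\theta}H(\Y;\theta)=-\int\mu_\theta(\dd\alpha)\int\nu_\theta(\dd\beta)\sum_{y\in\Y}\alpha^TM_\theta'(y)\beta\,\ln\left(\alpha^TM_\theta(y)\beta\right),\label{eq:pfister}
\end{equation}
and that the entropy rate and its derivative are uniformly continuous on $D$.

The only earlier proof of (\ref{eq:pfister}) that we know is the original one. It assigns a separate parameter to each position of a block and differentiates the block entropy one position at a time. Birkhoff's contraction theorem and Lipschitz bounds on the integrand then control the interior positions, the positions near the ends are discarded, and uniform convergence allows the limit and the derivative to be exchanged.

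\subsection{Main Results}

This paper replaces that analysis by an exact formula for the difference of two entropy rates, given in Lemma \ref{lem:diff}. Its proof absorbs one matrix into the forward vector, absorbs another into the backward vector, and subtracts. Pfister's theorem follows in Theorem \ref{thm:main}, together with the additional term that appears when $\pi$ varies. The derivative formula needs $M_\theta$ to be differentiable only at the point in question. Continuity of the derivative needs $M_\theta'$ to be continuous. This hypothesis is implicit in \cite{Pfister}, and Remark \ref{rem:C1} shows that it cannot be dropped.

Section \ref{sec:background} proves the standard facts about $\mu$ and $\nu$ that are used, so the argument is self-contained. It is completed in Section \ref{sec:difference}. Section \ref{sec:noise} treats the high-noise regime, and Section \ref{sec:connection} relates the method to earlier ideas.

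\section{Mathematical Background}\label{sec:background}

\subsection{Notation}

Vectors are columns indexed by $\Q$, and inequalities between them hold entry by entry. The all-ones vector is $\one$ and the $l$-th unit vector is $e_l$. Entropy is measured in nats, and $\eta(x)\triangleq-x\ln x$. Primes denote derivatives with respect to $\theta$.

Condition (\ref{eq:prim}) implies that $\pi\geq c\one$ and that no $M(y)$ has a zero row or column. It continues to hold, with the same $k$ and $c$, after a small change in $M$. Also, $\pi^T=\one^T(I-P+\one\one^T)^{-1}$ is a smooth function of $M$.\footnote{If $(I-P+\one\one^T)x=\mathbf{0}$, then multiplying by $\pi^T$ gives $\one^Tx=0$. Hence $Px=x$, so $x$ is constant and must be zero. This shows that the inverse exists.}

A word $w$ has probability $p(w)\triangleq\pi^TM(w)\one>0$. Its \emph{forward} and \emph{backward vectors}, normalized as in \cite{Pfister}, are
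\[
\alpha_w^T\triangleq\frac{\pi^TM(w)}{p(w)},\qquad\beta_w\triangleq\frac{M(w)\one}{p(w)}.
\]
They satisfy $\alpha_w^T\one=\pi^T\beta_w=1$.

\subsection{Stationary Measures}

The \emph{forward} and \emph{backward Blackwell measures} $\mu$ and $\nu$ are the limiting laws of $\alpha_w$ and $\beta_w$ for a long random word $w$. The next lemma constructs them by the classical averaging argument for positive matrices (cf.\ \cite{Hopf,Seneta}).

\begin{lem}\label{lem:cont}
Fix $k$ and $c$, and let $\K\triangleq[c,1/c]^{\Q}$. For every HMP satisfying (\ref{eq:prim}), the vectors $\alpha_{Y_{-n}^{-1}}$ and $\beta_{Y_1^n}$ lie in $\K$ for $n\geq k$ and converge as $n\to\infty$. The laws $\mu$ and $\nu$ of their limits are weakly continuous functions of $M$.
\end{lem}

\begin{proof}
A product $B$ of $k$ of the matrices $M(y)$ satisfies $Be_l\geq c\one\geq cB\one$ and $e_l^TB\geq c\one^T\geq c\pi^TB$. Applied to the last and the first $k$ letters of $w$, these bounds give $\alpha_w,\beta_w\geq c\one$. The normalizations then put both vectors in $\K$.

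Next, let $B$ be any square matrix with entries in $[c,1]$, let $v$ be positive, and suppose that $av\leq x\leq bv$. With $m=\one^Tx/\one^Tv\in[a,b]$, we have
\[
B(x-av)\geq c(m-a)(\one^Tv)\one\geq c(m-a)Bv,
\]
and likewise $B(bv-x)\geq c(b-m)Bv$. So, when $x,v$ are replaced by $Bx,Bv$, the interval $[a,b]$ can be shortened by the factor $1-c$. Multiplication by any other non-negative matrix preserves the inequalities.

For $w\in\Y^n$, apply $M(w)$ to $\mathbf{0}\leq e_l\leq\one$, taking $k$ letters at a time. This gives
\[
aM(w)\one\leq M(w)e_l\leq bM(w)\one\qquad\text{with }b-a\leq(1-c)^{\lfloor n/k\rfloor}.
\]
Multiplying by $\pi^TM(u)$ shows that $\alpha_{uw}(l)\in[a,b]$ for every word $u$, including the empty word. For $\beta_{wu}(l)$, apply $M(w)^T$ to $\mathbf{0}\leq e_l\leq\pi/c$ and take the inner product with $M(u)\one$. Thus
\[
\|\alpha_{uw}-\alpha_w\|_\infty,\ \|\beta_{wu}-\beta_w\|_\infty\leq c^{-1}(1-c)^{\lfloor n/k\rfloor},
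\]
and the limits exist. For continuous $g:\K\to\mathbb{R}$, this bound also shows that $\sum_{w\in\Y^n}p(w)g(\alpha_w)$ converges to $\int g\,\dd\mu$ uniformly in $M$. Each of these finite sums is continuous in $M$, so the limit is too. The same holds for $\nu$.
\end{proof}

The following lemma records the means of these measures, their stationarity, and Blackwell's entropy formula \cite{Blackwell} in both directions of time.

\begin{lem}\label{lem:facts}
For a primitive HMP, let $\alpha\sim\mu$ and $\beta\sim\nu$, and put $\psi_y=\alpha^TM(y)\one$ and $\phi_y=\pi^TM(y)\beta$. For every continuous function $g$ of a positive vector,
\begin{gather}
E\,\alpha=\pi,\qquad E\,\beta=\one,\label{eq:mean}\\
E\sum_y\psi_y\,g\!\left(\frac{M(y)^T\alpha}{\psi_y}\right)=E\,g(\alpha),\qquad
E\sum_y\phi_y\,g\!\left(\frac{M(y)\beta}{\phi_y}\right)=E\,g(\beta),\label{eq:stat}\\
E\sum_y\eta(\psi_y)=E\sum_y\eta(\phi_y)=H(\Y).\label{eq:ent}
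\end{gather}
\end{lem}

\begin{proof}
First replace $\alpha,\beta$ by $\alpha_w,\beta_w$, where $w\in\Y^n$ is drawn with probability $p(w)$. Then (\ref{eq:mean}) says that $\pi^TP^n=\pi^T$ and $P^n\one=\one$. Moreover, $\psi_y=p(wy)/p(w)$ and $\phi_y=p(yw)/p(w)$, and the updated vectors in (\ref{eq:stat}) are $\alpha_{wy}$ and $\beta_{yw}$. So each left side in (\ref{eq:stat}) equals its right side taken at length $n+1$. Both expectations in (\ref{eq:ent}) equal $H(Y_1^{n+1})-H(Y_1^n)$, whose Ces\`aro limit is $H(\Y)$. All the integrands are continuous on $\K$, so the claims follow by letting $n\to\infty$.
\end{proof}

\section{Taking the Difference}\label{sec:difference}

\subsection{Warmup Example: The Difference of Two Eigenvalues}

Suppose that $a^T\widetilde A=\widetilde\lambda a^T$ and $Ab=\lambda b$. Letting $\widetilde A$ act to the left and $A$ act to the right gives
\[
a^T\widetilde Ab-a^TAb=(\widetilde\lambda-\lambda)\,a^Tb.
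\]
This identity is known as the integral Hellmann--Feynman theorem \cite{KimParr}. It yields the derivative of a simple eigenvalue using only the continuity of the eigenvector. We now do the same for entropy rates, with the Blackwell measures in place of the eigenvectors.

\subsection{The Difference of Two Entropy Rates}

For a primitive HMP, define the vector
\begin{equation}
r\triangleq-\int\nu(\dd\beta)\sum_yM(y)\beta\,\ln\left(\pi^TM(y)\beta\right).\label{eq:r}
\end{equation}
It is needed only when the stationary distribution changes.

\begin{lem}\label{lem:diff}
Let $\widetilde M$ and $M$ be primitive HMPs on the same sets $\Q,\Y$, with entropy rates $\widetilde H$ and $H$. Draw $\alpha$ from the forward measure of $\widetilde M$ and, independently, $\beta$ from the backward measure of $M$. Then
\begin{equation}
\widetilde H-H=E\sum_y\left[\eta\bigl(\alpha^T\widetilde M(y)\beta\bigr)-\eta\bigl(\alpha^TM(y)\beta\bigr)\right]+(\widetilde\pi-\pi)^Tr.\label{eq:diff}
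\end{equation}
\end{lem}

\begin{proof}
We use the identity $\eta(x)=s\,\eta(x/s)-x\ln s$ twice. Taking $s$ to be $\psi_y=\alpha^T\widetilde M(y)\one$ gives
\[
E\sum_y\eta\bigl(\alpha^T\widetilde M(y)\beta\bigr)
\stackrel{(a)}{=}E\,\eta(\alpha^T\beta)-E\sum_y\alpha^T\widetilde M(y)\beta\,\ln\psi_y
\stackrel{(b)}{=}E\,\eta(\alpha^T\beta)+\widetilde H,
\]
where $(a)$ is the stationarity (\ref{eq:stat}) of $\alpha$ with $\beta$ held fixed, and $(b)$ follows from $E\beta=\one$ and (\ref{eq:ent}). Taking $s$ to be $\phi_y=\pi^TM(y)\beta$ gives
\[
E\sum_y\eta\bigl(\alpha^TM(y)\beta\bigr)
\stackrel{(c)}{=}E\,\eta(\alpha^T\beta)-E\sum_y\alpha^TM(y)\beta\,\ln\phi_y
\stackrel{(d)}{=}E\,\eta(\alpha^T\beta)+\widetilde\pi^Tr,
\]
where $(c)$ is the stationarity of $\beta$ with $\alpha$ held fixed, and $(d)$ follows from $E\alpha=\widetilde\pi$. Now subtract, and note that $\pi^Tr=H$ by (\ref{eq:ent}).
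\end{proof}

\subsection{The Derivative of the Entropy Rate}

Let $M_\theta$, for $\theta\in D\subset\mathbb{R}$, be a family of primitive HMPs on $\Q,\Y$, and let $f(\theta)\triangleq H(\Y;\theta)$. The constants in (\ref{eq:prim}) may depend on $\theta$. The set $D$ need not be an interval, since difference quotients are taken within $D$. A quantity written without the subscript $\theta$ is evaluated at $\theta^*$.

\begin{thm}\label{thm:main}
If $M_\theta$ is differentiable at $\theta^*\in D$, then so is $f$, and
\begin{equation}
f'(\theta^*)=-\int\mu(\dd\alpha)\int\nu(\dd\beta)\sum_y\alpha^TM'(y)\beta\,\ln\left(\alpha^TM(y)\beta\right)+(\pi')^Tr.\label{eq:main}
\end{equation}
In particular, (\ref{eq:pfister}) holds wherever $\pi'=\mathbf{0}$. If $D$ is compact and $M_\theta'$ exists on $D$, then $f$ is uniformly continuous on $D$. If $M_\theta'$ is also continuous, then $f'$ is uniformly continuous on $D$.
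\end{thm}

\begin{proof}
For $\theta$ near $\theta^*$, condition (\ref{eq:prim}) holds with fixed $k$ and $c$, so Lemma \ref{lem:cont} applies with a fixed set $\K$. Put $\delta=\theta-\theta^*$ and
\[
F_\theta(\alpha,\beta)\triangleq-\sum_y\alpha^TM_\theta'(y)\beta\,\ln\left(\alpha^TM_\theta(y)\beta\right)
\]
wherever $M_\theta'$ exists. On the compact set $\K\times\K$, each $\alpha^TM(y)\beta$ is bounded away from zero. Since $M_\theta=M+\delta M'+o(\delta)$, Taylor's theorem for $\eta$ gives
\[
\sum_y\left[\eta\bigl(\alpha^TM_\theta(y)\beta\bigr)-\eta\bigl(\alpha^TM(y)\beta\bigr)\right]
=\delta\left(F(\alpha,\beta)-\alpha^TP'\beta\right)+o(\delta)
\]
uniformly on $\K\times\K$. The term $\alpha^TP'\beta$ averages to zero over $\beta$, because $E\beta=\one$ and $P'\one=\mathbf{0}$. Hence Lemma \ref{lem:diff}, with $\widetilde M=M_\theta$, shows that
\[
\frac{f(\theta)-f(\theta^*)}{\delta}=\int\mu_\theta(\dd\alpha)\int\nu(\dd\beta)\,F(\alpha,\beta)+(\pi')^Tr+o(1).
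\]
The inner integral is continuous in $\alpha$, and $\mu_\theta\to\mu$ weakly by Lemma \ref{lem:cont}. This proves (\ref{eq:main}).

If $M_\theta'$ exists on $D$, then $f$ is differentiable and therefore continuous. If $M_\theta'$ is continuous, then so is $\pi_\theta'$. In that case, as $\theta\to\theta^*$, the integrands in (\ref{eq:r}) and (\ref{eq:main}) converge uniformly on $\K\times\K$ and $\mu_\theta\times\nu_\theta\to\mu\times\nu$ weakly, so $f'$ is continuous. On a compact set, continuity is uniform.
\end{proof}

\begin{rem}\label{rem:C1}
The statement of \cite[Theorem 3.2]{Pfister} asks only that $M_\theta'$ exist, but its proof uses a lemma about continuously differentiable functions. Existence alone does not make $f'$ continuous. To see this, take one state and two symbols with probabilities $q(\theta)$ and $1-q(\theta)$, where $q(0)=\frac14$ and $q(\theta)=\frac14+\theta^2\sin(1/\theta)$ for $0<|\theta|\leq\frac14$. This family is primitive and differentiable, and $\pi$ is constant. Yet $f'=q'\ln\frac{1-q}{q}$ is discontinuous at $0$. All the other conclusions of \cite[Theorem 3.2]{Pfister} are proved above under the hypotheses as printed.
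\end{rem}

\section{Application: The High-Noise Regime}\label{sec:noise}

The capacity expansions in \cite{Pfister} use the first two derivatives of $f$ at a point where the symbols are independent of the states. There, the second derivative is found by differentiating the block entropy twice. It can also be read off from Theorem \ref{thm:main}.

\begin{cor}[{\cite[Theorem 3.6]{Pfister}}]
Let $M_\theta$ be primitive and differentiable, with $\pi_\theta'=\mathbf{0}$, on $D$. Suppose that, at $\theta^*$, it is twice differentiable and $M(y)=s(y)P$ for scalars $s(y)$. Then
\begin{align*}
f'(\theta^*)&=-\sum_y\pi^TM'(y)\one\,\ln s(y),\\
f''(\theta^*)&=-\sum_y\pi^TM''(y)\one\,\ln s(y)-\sum_y\frac{\left(\pi^TM'(y)\one\right)^2}{s(y)}.
\end{align*}
\end{cor}

\begin{proof}
Choose $m$ so that $N=P^m-\one\pi^T$ satisfies $\|N\|_2\leq\frac12$, and let $\alpha\sim\mu_\theta$ and $\beta\sim\nu_\theta$ be independent. We have $\pi_\theta=\pi+O(\delta)$ and $M_\theta(w)=p(w)P^m+O(\delta)$ for $w\in\Y^m$. Therefore, $m$ of the updates in (\ref{eq:stat}), performed at $\theta$, change $\alpha-\pi$ to $N^T(\alpha-\pi)+O(\delta)$ and $\beta-\one$ to $N(\beta-\one)+O(\delta)$. The errors are uniform in the vectors and the symbols. By stationarity, the root-mean-square norm $\sigma$ of either difference satisfies $\sigma\leq\sigma/2+O(\delta)$. So $\alpha$ and $\beta$ have variance $O(\delta^2)$.

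Now expand $F_\theta(\alpha,\beta)$ about the mean $(\pi_\theta,\one)$. The linear term averages to zero, and the Hessian is bounded on the convex set $\K\times\K$, uniformly for $\theta$ near $\theta^*$. Theorem \ref{thm:main} gives
\[
f'(\theta)=-\sum_y\pi_\theta^TM_\theta'(y)\one\,\ln\left(\pi_\theta^TM_\theta(y)\one\right)+O(\delta^2).
\]
The two formulas are the value and the derivative of this expression at $\theta^*$.
\end{proof}

\section{Connection to Earlier Formulas}\label{sec:connection}

Lemma \ref{lem:diff} is related to the perturbation theory of Markov chains, where the difference of two stationary averages is expressed through the stationary law of one chain and a solution of Poisson's equation for the other \cite{Schweitzer}. Let $V(\alpha)=\int\nu(\dd\beta)\,\eta(\alpha^T\beta)$. Repeating the two computations in the proof with $\widetilde M=M$, and averaging over $\beta$ only, gives
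\[
V(\alpha)-\sum_y\psi_y\,V\!\left(\frac{M(y)^T\alpha}{\psi_y}\right)=\sum_y\eta(\psi_y)-\alpha^Tr.
\]
Up to a term linear in $\alpha$, this is Poisson's equation for Blackwell's integrand. Benoist and Quint \cite[Section 4.3]{BenoistQuint} solve the corresponding equation for products of independent matrices in a similar way, by integrating the logarithm of a pairing against the dual stationary measure. For an HMP, the matrices also determine the probabilities with which they occur, and $\eta$ takes the place of the logarithm.

In \cite[Section 5]{Pfister}, Pfister asks for a unified treatment of changes in the observation and transition probabilities, and notes that one can be assembled from (\ref{eq:pfister}) and the formula of Vontobel et al.\ \cite{Vontobel}. For primitive HMPs, (\ref{eq:main}) covers both kinds of change with the one additional term $(\pi')^Tr$.

\section{Conclusions}

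The difference between the entropy rates of two primitive HMPs is given exactly by a one-symbol expression, averaged over the forward measure of one process and the backward measure of the other. Pfister's derivative formula follows from this identity and the weak continuity of the forward measure. The same proof allows the stationary distribution to vary, and a variance bound then gives the second derivative in the high-noise regime.

\end{document}
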